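\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sc}{\mathcal{R}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\title[Forbidden velocities in Coulomb scattering]{Forbidden velocities and billiard limits in the scattering of $N$ point charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Rutherford scattering of two charges, a beam with fixed incoming velocity reaches a dense set of outgoing velocities. Whether this persists for more bodies is the Coulomb form of Montgomery's scattering question. We show that it fails for every system of $N\ge3$ point charges, whatever the masses and the signs, in every dimension $d\ge2$. A single repelling pair forces an open set of pairs of velocities that are compatible with energy and momentum but are joined by no solution. For like charges, almost every beam has a non-dense image. For three charges of any signs, this holds for every beam in which no particle is at rest relative to the center of mass.

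The proof rests on a description of distant scattering orbits that is valid for homogeneous pair forces of either sign. Near the forward direction, these orbits converge to elastic point billiard trajectories, even when the forces allow bound clusters.
\end{abstract}

\maketitle

\section*{Declaration of AI use}
This paper, including its proofs, was produced by an AI system.

\section{Introduction}

We consider point particles interacting through homogeneous pair forces of either sign. Fix integers $d\ge2$ and $N\ge3$, masses $m_1,\dots,m_N>0$, an exponent $p>0$ and real coupling constants $c_{ij}=c_{ji}$. The positions $x_i\in\R^d$ satisfy
\begin{equation}\label{eq system}
 m_i\ddot x_i=-\sum_{j\ne i}\frac{c_{ij}(x_i-x_j)}{|x_i-x_j|^{p+2}},\qquad 1\le i\le N.
\end{equation}
A pair $\{i,j\}$ is \emph{attracting} if $c_{ij}>0$ and \emph{repelling} if $c_{ij}<0$. Point charges $q_i$ correspond to $p=1$ and $c_{ij}=-q_iq_j$, and Newtonian gravity to $p=1$ and $c_{ij}=m_im_j$. Throughout the paper we assume that
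\begin{equation}\label{eq standing}
 p<2\quad\text{or no pair is attracting.}
\end{equation}

We work in the center of mass frame. Put
\[
 \X=\Big\{x\in\R^{dN}\ \Big|\ \sum_i m_ix_i=0\Big\},\qquad
 \ip xy=\sum_i m_i\,x_i\cdot y_i,\qquad \|x\|^2=\ip xx .
\]
Let $\Delta_{ij}=\{x\in\X\mid x_i=x_j\}$, and let $\Delta$ be the union of these subspaces. We write $S$ for the unit sphere of $\X$ and set $S^*=S\setminus\Delta$. With the gradient taken in this metric, \eqref{eq system} becomes
\[
 \ddot x=\nabla U(x),\qquad U(x)=\frac1p\sum_{i<j}\frac{c_{ij}}{|x_i-x_j|^p}.
\]

\begin{defn}[Scattering relation]
A \textbf{scattering orbit} is a solution $x:\R\to\X\setminus\Delta$ of \eqref{eq system} such that $\dot x(t)\to v^\pm\in S^*$ as $t\to\pm\infty$. The \textbf{scattering relation} $\Sc$ is the set of all pairs $(v^-,v^+)$ obtained in this way, and $\overline\Sc$ is its closure in $S\times S$. The \textbf{image of the beam} $v\in S^*$ is
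\[
 \Sc(v)=\{w\in S^*\mid (v,w)\in\Sc\}.
\]
\end{defn}

The normalization $\|v^\pm\|=1$ fixes the energy at $1/2$. Every positive energy reduces to this one by scaling.

For two charges or two gravitating bodies, the deflection angle takes every value in $(0,\pi)$, so each beam has a dense image. Duignan--Moeckel--Montgomery--Yu~\cite{DMMY} posed the problem of describing $\Sc(v)$ for $N\ge3$ gravitating bodies. Whether a scattered beam has a dense image is the last of Montgomery's four open questions~\cite{Montgomery}. We answer this question for the Coulomb force, which is the setting of Rutherford's experiment.

\subsection{Forbidden velocities}\

The obstruction is located near the outgoing velocities at which two repelling particles would move together. Define
\[
 \Sigma=\{a\in S\mid a_1=a_2,\ \text{and } a_i\ne a_j\text{ for every other pair}\}.
\]
This set is nonempty because $N\ge3$. Null sets in a sphere are always understood with respect to surface measure.

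\begin{thm}[One repelling pair]\label{thm general}\

Assume $c_{12}<0$ and let $a\in\Sigma$. There exists $\eta>0$ such that
\[
 (v,a)\notin\overline\Sc\quad\text{for almost every } v\in S\text{ with }\|v-a\|\le\eta .
\]
In particular, every neighborhood of $a$ contains nonempty open sets $V^-,V^+\subset S^*$ such that no scattering orbit has $v^-\in V^-$ and $v^+\in V^+$.
\end{thm}

The remaining couplings are arbitrary, and no parameter needs to be small. Since two of any three nonzero charges have the same sign, we obtain the following answer.

\begin{cor}[Point charges]\label{cor coulomb}\

Consider $N\ge2$ nonzero point charges with arbitrary positive masses in $\R^d$, $d\ge2$. Every beam has a dense image if and only if $N=2$. For $N\ge3$, density fails for a nonempty open set of beams.
\end{cor}

The beams in Theorem~\ref{thm general} are close to $\Sigma$. In two cases this restriction can be removed.

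\begin{thm}[Like charges]\label{thm like}\

Assume that $c_{12}<0$ and that no pair is attracting. For each $a\in\Sigma$, the compact set $\{v\in S\mid (v,a)\in\overline\Sc\}$ is null. Hence $\Sc(v)$ is not dense for any $v$ in an open subset of $S^*$ of full measure.
\end{thm}

\begin{thm}[Three bodies]\label{thm three}\

Assume $N=3$ and $c_{12}<0$. Let $v\in S^*$ satisfy $v_i\ne0$ for $i=1,2,3$. Then $(v,a)\notin\overline\Sc$ for almost every $a$ in the $(d-1)$-sphere $\Sigma$. In particular, $\Sc(v)$ is not dense.
\end{thm}

Theorem~\ref{thm three} applies, for example, to a nucleus and two electrons in $\R^3$.

\begin{rmk}
These results do not decide Montgomery's question for gravity, where every pair is attracting. The repelling pair enters the proof only through Lemma~\ref{lem repelling}.
\end{rmk}

Earlier work on the image of the scattering relation gives existence results. For gravity, $\Sc(v)$ has nonempty interior for generic $v$ by \cite{DMMY}, and Moeckel~\cite{Moeckel} studied scattering in the isosceles three-body problem. Maderna--Venturelli~\cite{MV} constructed hyperbolic motions with a prescribed initial configuration and outgoing velocity. Recently, Lie--Yu~\cite{LieYu} proved that $\Sc=S^*\times S^*$ when $d=2$, $p\ge2$ and $c_{ij}=m_im_j$. By Theorem~\ref{thm like}, their conclusion fails if the sign of the force is reversed. The asymptotic theory for general long-range potentials was developed by F\'ejoz--Knauf--Montgomery~\cite{FKM21}.

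The result closest to ours is due to Rein~\cite{Rein}, who showed that like charges always leave with distinct velocities. This says that a point of $\Sigma$ is never attained. It does not prevent that point from being approached, and $\Sigma$ itself is null. The difficulty is to exclude approximation by orbits that pass farther and farther from the origin while undergoing several close encounters.

\subsection{Billiard limits}\

Our second group of results describes such distant orbits. For $x\in\X$, the \emph{clusters} of $x$ are the equivalence classes of the relation $x_i=x_j$. Let $L(x)\subset\X$ be the subspace of configurations that are constant on each cluster of $x$.

\begin{defn}[Billiard trajectory]
A \textbf{billiard trajectory} is a continuous piecewise affine curve $y:\R\to\X\setminus\{0\}$ of unit speed, with finitely many breaks, such that at each break time $t$
\[
 \dot y(t^+)-\dot y(t^-)\perp L(y(t)).
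\]
It \emph{joins} $v^-$ to $v^+$ if these are its first and last velocities.
\end{defn}

Thus each colliding cluster keeps its momentum and the total kinetic energy is conserved. Multiple collisions are allowed, but total collision is not.

The function $\|x(t)\|$ has a unique minimum along a scattering orbit; see \eqref{eq LJ}. We always translate time so that this minimum occurs at $t=0$, and we call $r=\|x(0)\|$ the \emph{radius} of the orbit.

\begin{thm}[Elastic limits]\label{thm billiard}\

Let $x^n$ be scattering orbits with radii $r_n\to\infty$ and asymptotic velocities $v_n^\pm\to v^\pm\in S$. Assume one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item No pair is attracting.
 \item $N=3$ and $v^-\in S^*$.
 \item $\|v^\pm-a\|\le\eta(a)$, where $a\in S$ satisfies $a_i\ne a_j$ for every attracting pair, and $\eta(a)>0$ depends only on $a$ and the system.
\end{enumerate}
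Then a subsequence of $s\mapsto x^n(r_ns)/r_n$ converges locally uniformly to a billiard trajectory joining $v^-$ to $v^+$.
\end{thm}

Theorem~\ref{thm billiard} needs no repelling pair, so cases (ii) and (iii) also apply to gravity.

Point billiards were proposed as a model for distant scattering by F\'ejoz--Knauf--Montgomery~\cite{FKM17}, using ideas of Burago--Ferleger--Kononenko~\cite{BFK}. As is pointed out in \cite{FKM17}, kinetic energy need not be conserved at a multiple collision, because bound clusters can form there. Inelastic models appear in Vasy~\cite{Vasy} and Knauf--Quaschner~\cite{KQ}. The main content of Theorem~\ref{thm billiard} is case (iii): on a fixed neighborhood of the forward direction, the limit is exactly elastic.

Section~\ref{sec pre} contains a bound on the rate of expansion and the basic properties of a class of weak limits. Theorem~\ref{thm billiard} is proved in Section~\ref{sec distant}. In Section~\ref{sec forbidden} we show that $\Sigma$ can be approached only by distant orbits and that billiard trajectories realize only a null set of velocities. This yields Theorems~\ref{thm general}, \ref{thm like} and~\ref{thm three}.

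\medskip\noindent
\textbf{Notations.} For $A\subset\{1,\dots,N\}$, let $x_A\in\R^d$ be the center of mass of the bodies in $A$, and let $x^A=(x_i-x_A)_{i\in A}$, measured in the mass metric of that subsystem. For a partition $\Pa$ of $\{1,\dots,N\}$, let $\pi_\Pa$ be the orthogonal projection that replaces each $x_i$ by the center of mass of its block. Then
\begin{equation}\label{eq pyth}
 \|x\|^2=\|\pi_\Pa x\|^2+\sum_{A\in\Pa}\|x^A\|^2 .
\end{equation}
The geodesic distance on $S$ is denoted by $\dist$. The letters $c,C$ denote positive constants that do not depend on the orbit.

\section{Preliminaries}\label{sec pre}

Along a scattering orbit we have $\|\dot x\|^2=1+2U$. The Lagrange--Jacobi identity therefore reads
\begin{equation}\label{eq LJ}
 (\|x\|^2)''=(2-p)\|\dot x\|^2+p\ge\min\{p,2\}.
\end{equation}
For $p\ge2$ the inequality uses \eqref{eq standing}, which gives $\|\dot x\|\le1$.

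When some pair attracts, the speed is not uniformly bounded, but the rate of expansion still is. The proof uses a convex function of the type introduced by Graf~\cite{Graf} and Yafaev~\cite{Yafaev}.

\begin{lem}\label{lem growth}
For every $\epsilon>0$ there exists $M>0$ such that each scattering orbit of radius $r$ satisfies
\[
 \|x(t)\|\le(1+\epsilon)|t|+M(1+r),\qquad t\in\R .
\]
\end{lem}

\begin{proof}
For small $\theta>0$, define
\[
 f(x)=\max_\Pa\ (1+\theta^{|\Pa|})^{1/2}\,\|\pi_\Pa x\|,
\]
where $|\Pa|$ is the number of blocks. Then $\|x\|\le f(x)\le(1+\theta)\|x\|$.

Suppose that $\|x\|=1$ and that $\Pa$ attains the maximum. Put $k=|\Pa|\ge2$ and $\sigma=1-\|\pi_\Pa x\|^2$. Comparison with the partition into singletons gives $\sigma\le\theta^k$. Hence every body lies within $C\theta^{k/2}$ of the center of its block.

Merging two blocks $A,B$ lowers $\|\pi_\Pa x\|^2$ by $\mu|x_A-x_B|^2$, where $\mu$ is their reduced mass. Maximality gives
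\[
 \mu|x_A-x_B|^2\ge\frac{(\theta^{k-1}-\theta^k)(1-\sigma)}{1+\theta^{k-1}}\ge\frac12\theta^{k-1}.
\]
For small $\theta$, and by homogeneity for all $x\ne0$, bodies in different blocks of a maximizing partition are thus at distance at least $c_\theta\|x\|$.

By time reversal it suffices to treat $t\ge0$. Define $\tau>0$ by $\|x(\tau)\|=1+r$. The estimate is clear on $[0,\tau]$. On $[\tau,\infty)$, \eqref{eq LJ} gives $\|x(t)\|\ge c(1+t)$.

Fix $t\ge\tau$, let $\Pa$ be maximizing for $x(t)$, and set
\[
 u=(1+\theta^{|\Pa|})^{1/2}\,\frac{\pi_\Pa x(t)}{\|\pi_\Pa x(t)\|}.
\]
The function $s\mapsto\ip u{x(s)}$ lies below $f(x(s))$ and touches it at $s=t$. Since $u$ is constant on blocks, the forces inside the blocks cancel in $\ip u{\ddot x(t)}$. Consequently
\[
 \ip u{\ddot x(t)}\ge-C_\theta(1+t)^{-1-p}.
\]
For $K=K(\theta)$ large, the function
\[
 F(t)=f(x(t))-K\int_0^t(1+s)^{-p}\,ds
\]
therefore has, at every point of $(\tau,\infty)$, a touching $C^2$ minorant with positive second derivative there. Hence $F$ is convex on $[\tau,\infty)$.

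Since $F(t)/t\to f(v^+)\le1+\theta$, all slopes of $F$ on this interval are at most $1+\theta$. It follows that
\[
 \|x(t)\|\le(1+\theta)(1+r)+(1+\theta)t+K\int_0^t(1+s)^{-p}\,ds .
\]
The last term is at most $\theta t+C_\theta$. Taking $2\theta\le\epsilon$ finishes the proof.
\end{proof}

We next introduce the curves that arise as limits of rescaled orbits. Let $y$ be a continuous curve in $\X$. A set $A$ of bodies is \emph{isolated} on an interval if $y_i\ne y_j$ there for all $i\in A$ and $j\notin A$. A time $t$ is \emph{free for $A$} if $y_i(t)\ne y_j(t)$ for every attracting pair in $A$. Free times form an open set.

\begin{defn}[Weak motion]\label{def weak}
Let $J$ be an open interval. A curve $y\in H^1_\loc(J;\X)$ is a \textbf{weak motion} if the following hold whenever $A$ is isolated on an open interval $J'\subset J$.
\begin{enumerate}[label=(W\arabic*)]
 \item The center of mass $y_A$ is affine on $J'$.
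 \item There is $\kappa\ge0$ such that $\|\dot y^A\|^2\ge\kappa$ a.e.\ on $J'$, with equality at almost every time of $J'$ that is free for $A$.
\end{enumerate}
\end{defn}

In all statements about weak motions we allow any number $N\ge1$ of bodies, so that we can argue by induction. If $A$ is isolated, then $y^A$ is a weak motion of the subsystem $A$. The class is invariant under $y\mapsto y(t_0+\lambda\,\cdot)/\lambda$ for $\lambda>0$. If $A$ has no free time in $J'$, then (W2) holds trivially with $\kappa=0$.

\begin{lem}\label{lem virial}
Suppose that $y\in H^1_\loc(J;\X)$ satisfies \textup{(W1)}. Then $\rho=\|y\|$ is convex, $\rho^2\in C^1$, and in the sense of distributions
\begin{equation}\label{eq virial}
 (\|y\|^2)''=2\|\dot y\|^2 .
\end{equation}
\end{lem}

\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. Suppose $y(t_0)\ne0$, and let $\Pa$ be the partition into the clusters of $y(t_0)$. Its blocks are proper subsets and are isolated near $t_0$. There $\pi_\Pa y$ is affine, and the induction hypothesis applies to each $y^A$. Using \eqref{eq pyth} for $y$ and $\dot y$, we obtain \eqref{eq virial} near $t_0$. Moreover, $\rho$ is the Euclidean norm of a vector of nonnegative convex functions, so it is convex near $t_0$.

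A continuous nonnegative function that is locally convex wherever it is positive is convex. Indeed, otherwise its excess over some chord has a positive maximum, and local convexity fails at the first point where this maximum is attained.

Thus $\rho$ is convex and locally Lipschitz, and $Z=\{\rho=0\}$ is an interval, possibly a point or empty. The derivative $2\rho\rho'$ tends to zero at the endpoints of $Z$ in $J$. Hence $\rho^2\in C^1$, and \eqref{eq virial} holds on all of $J$.
\end{proof}

\begin{lem}\label{lem radial}
Let $y\in H^1_\loc(J;\X)$ satisfy \eqref{eq virial}, and let $t_0\in J$ and $\nu\ge0$. Suppose that $\|\dot y\|\ge\nu$ a.e.\ and $\|y(t)\|\le\nu|t-t_0|$ on $J$. Then $y$ is affine with speed $\nu$ on each side of $t_0$.
\end{lem}

\begin{proof}
The $C^1$ function $\|y\|^2$ and its derivative vanish at $t_0$. By \eqref{eq virial}, $\|y(t)\|^2\ge\nu^2(t-t_0)^2$, so equality holds. Hence $\|\dot y\|=\nu=\big|\|y\|'\big|$ a.e., and the motion is radial on each side.
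\end{proof}

\begin{lem}\label{lem compact}\
\begin{enumerate}[label=\textup{(\arabic*)}]
 \item A locally uniformly bounded sequence of weak motions has a subsequence that converges locally uniformly to a weak motion.
 \item Let $x^n$ be scattering orbits and $\lambda_n\to\infty$. If the curves $y^n(s)=x^n(\lambda_ns)/\lambda_n$ are locally uniformly bounded, then a subsequence converges locally uniformly to a weak motion $y$ on $\R$. Moreover, $\|\dot y\|\ge1$ a.e., with equality at almost every time that is free for the whole system.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Testing \eqref{eq virial} against cutoff functions bounds the sequence $y^n$ in $H^1_\loc$. We pass to a subsequence that converges weakly and locally uniformly to some $y$.

Let $A$ be isolated for $y$ on $J'$, and let $J''\Subset J'$ be an open interval. For large $n$, $A$ is isolated for $y^n$ on $J''$, so (W1) passes to the limit. By Lemma~\ref{lem virial}, applied to the subsystem $A$,
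\[
 \|(\dot y^n)^A\|^2\to\|\dot y^A\|^2\quad\text{in distributions on }J''.
\]
A compact interval of free times for $y$ consists of free times for $y^n$ when $n$ is large. Hence, if $J''$ contains a free time, the constants $\kappa_n$ converge and their limit satisfies (W2) on $J''$. This limit does not change when $J''$ is enlarged, which proves (W2) on $J'$.

(2) Put $\epsilon_n=\lambda_n^{-p}$, so that $\ddot y^n=\epsilon_n\nabla U(y^n)$. The curves $y^n$ also satisfy \eqref{eq LJ}. They are bounded in $H^1_\loc$, by \eqref{eq LJ} if $p<2$ and by $\|\dot y^n\|\le1$ otherwise. Let $y$ be a subsequential limit, and take $A$, $J'$, $J''$ as above.

On $J''$, the forces exerted on $A$ by the other bodies are $O(\epsilon_n)$. This gives (W1). Let $U_A$ be the potential of the subsystem, and set
\[
 z_n=(y^n)^A,\qquad e_n=\|\dot z_n\|^2-2\epsilon_nU_A(z_n).
\]
On $J''$ we have $|\dot e_n|\le C\epsilon_n\|\dot z_n\|$ and
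\begin{equation}\label{eq cluster LJ}
 (\|z_n\|^2)''=(2-p)\|\dot z_n\|^2+p\,e_n+O(\epsilon_n).
\end{equation}
The first estimate shows that the oscillation of $e_n$ on $J''$ tends to zero. Testing \eqref{eq cluster LJ} then shows that $e_n$ is bounded. Along a subsequence, $e_n$ thus converges uniformly to a constant $\kappa$.

By Lemma~\ref{lem virial}, the left side of \eqref{eq cluster LJ} converges in distributions to $2\|\dot y^A\|^2$. If $p<2$, weak lower semicontinuity gives
\[
 2\|\dot y^A\|^2\ge(2-p)\|\dot y^A\|^2+p\kappa .
\]
If $p\ge2$, then $\|\dot z_n\|^2\le e_n$, so the right side of \eqref{eq cluster LJ} is at least $2e_n+O(\epsilon_n)$. In both cases $\|\dot y^A\|^2\ge\kappa$ a.e.

On a compact interval of free times we have $\epsilon_nU_A(z_n)\le o(1)$. Hence $\|\dot z_n\|^2\le\kappa+o(1)$, and $\|\dot y^A\|^2=\kappa$ a.e.\ there. Now (W2) follows as in (1). For the whole system $e_n\equiv1$, which gives the last assertion.
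\end{proof}

\section{Scattering orbits at large distance}\label{sec distant}

We first show that the asymptotic velocities of scattering orbits survive the passage to a weak motion. We then prove that the limit is elastic.

\subsection{Uniform asymptotics}\

\begin{prop}\label{prop uniform}
For every $\epsilon>0$ there exists $T>0$ such that each scattering orbit of radius $r$ satisfies
\[
 \|x(t)-tv^\pm\|\le\epsilon|t|\quad\text{whenever}\quad \pm t\ge T(1+r).
\]
\end{prop}

The constant $T$ does not depend on the distance from $v^\pm$ to $\Delta$. This is essential for our application.

\begin{proof}
By time reversal we consider only positive times. Suppose that the assertion fails. Then there are orbits $x^n$ and times $t_n$ with $t_n/(1+r_n)\to\infty$ such that $y^n(s)=x^n(t_ns)/t_n$ satisfies
\begin{equation}\label{eq contra}
 \|y^n(1)-v_n^+\|>\epsilon .
\end{equation}
By Lemmas~\ref{lem growth} and~\ref{lem compact}, we may assume that $y^n$ converges to a weak motion $y$ with $\|y(s)\|\le|s|$ and $\|\dot y\|\ge1$. Lemma~\ref{lem radial} gives $y(s)=sw$ for $s\ge0$, where $w\in S$.

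Let $\Pa$ be the partition into the clusters of $w$. Choose $\gamma>0$ so that different blocks of $\Pa$ stay a positive distance apart on the closed ball of radius $\gamma$ about $w$. For large $n$, define
\[
 \sigma_n=\sup\{\sigma\mid \|y^n(s)/s-w\|\le\gamma\text{ for all }s\in[1,\sigma]\}\in[2,\infty].
\]
On $[1,\sigma_n)$ we have $\|\pi_\Pa\ddot y^n(s)\|\le Ct_n^{-p}s^{-1-p}$. Since $\pi_\Pa y^n(s)\to sw$ on $[1,2]$, integration shows that $\pi_\Pa\dot y^n$ and $\pi_\Pa y^n(s)/s$ converge to $w$ uniformly on $[1,\sigma_n)$.

Lemma~\ref{lem growth} gives $\|y^n(s)\|/s\le1+o(1)$ uniformly for $s\ge1$. As $\|w\|=1$, \eqref{eq pyth} forces $y^n(s)/s\to w$ uniformly on $[1,\sigma_n)$. Hence $\sigma_n=\infty$ for large $n$. Letting $s\to\infty$ yields $v_n^+\to w$. Since also $y^n(1)\to w$, this contradicts \eqref{eq contra}.
\end{proof}

\subsection{Elasticity near the forward direction}\

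In this subsection we show that a weak motion has constant speed if both of its asymptotic velocities are close to a suitable vector $a$.

\medskip\noindent
\textbf{Step 1: limits with no deflection are straight.}

The next proof uses the fact that the radial projection of the motion has length at most $\pi$. Bounds of this kind are standard in many-body scattering; see \cite{Vasy}.

\begin{lem}\label{lem straight}
Let $y^n$ be nowhere vanishing weak motions on intervals $J_n$ whose endpoints tend to $\pm\infty$, and put $\rho_n=\|y^n\|$. Assume that $\rho_n(0)=1$ and
\[
 |\rho_n'|\le\nu_n\le\|\dot y^n\|\quad\text{a.e.},\qquad \nu_n\to\nu>0 .
\]
Assume also that $y^n/\rho_n$ has limits $e_n^-$ and $e_n^+$ at the left and right ends of $J_n$, with $e_n^\pm\to\pm e$. Then a subsequence of $y^n$ converges locally uniformly to an affine curve with velocity $\nu e$.
\end{lem}

\begin{proof}
Set $\omega_n=y^n/\rho_n$ and $\phi_n=\arcsin(\rho_n'/\nu_n)$. By Lemma~\ref{lem virial}, $\rho_n'$ is nondecreasing and locally absolutely continuous, and
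\[
 \rho_n\rho_n''=\|\dot y^n\|^2-\rho_n'^2=\rho_n^2\|\dot\omega_n\|^2 .
\]
On the interval where $|\rho_n'|<\nu_n$, it follows that
\[
 \phi_n'=\frac{\rho_n''}{(\nu_n^2-\rho_n'^2)^{1/2}}\ge\frac{\rho_n''}{(\|\dot y^n\|^2-\rho_n'^2)^{1/2}}=\|\dot\omega_n\| .
\]
On the remaining end intervals $\rho_n'$ is constant, so $\omega_n$ is constant. Since $|\phi_n|\le\pi/2$, we conclude that
\[
 \dist(\omega_n,e_n^+)\le\frac\pi2-\phi_n,\qquad \dist(\omega_n,e_n^-)\le\frac\pi2+\phi_n .
\]
The distances from $\omega_n$ to $e$ and to $-e$ add up to $\pi$. Hence $\dist(\omega_n,e)=\pi/2-\phi_n+o(1)$ uniformly on $J_n$. Taking cosines, we get
\begin{equation}\label{eq forward}
 \nu_n\ip{y^n}e=\rho_n\rho_n'+o(1)\rho_n .
\end{equation}

Since $\rho_n(t)\le1+\nu_n|t|$, a subsequence converges to a weak motion $y$ on $\R$. By \eqref{eq virial}, $\|\dot y\|\ge\nu$ a.e. In the limit, \eqref{eq forward} becomes $2\nu\ip ye=(\|y\|^2)'$. Differentiating and using \eqref{eq virial} gives
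\[
 \|\dot y\|^2=\nu\ip{\dot y}e\le\nu\|\dot y\| .
\]
Together with $\|\dot y\|\ge\nu$, this implies $\dot y=\nu e$.
\end{proof}

\noindent
\textbf{Step 2: nearly straight weak motions have constant speed.}

\begin{lem}\label{lem stable}
Let $y^n$ be weak motions on $J$ converging locally uniformly to $y(t)=at+b$, where $a_i\ne a_j$ for every attracting pair. Then each $t_0\in J$ has a neighborhood on which $\|\dot y^n\|$ is a.e.\ constant for all large $n$.
\end{lem}

\begin{proof}
We use induction on $N$. If no pair is attracting, then all times are free and the claim is (W2). This covers $N=1$. We may therefore assume that some pair is attracting, so that $a\ne0$.

\emph{Case 1: $y(t_0)\ne0$.} For large $n$, the clusters of $y(t_0)$ are isolated for $y^n$ on a fixed neighborhood of $t_0$. Their centers of mass are affine, and the induction hypothesis applies to their internal motions. The claim follows from \eqref{eq pyth}.

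\emph{Case 2: $y(t_0)=0$.} We may take $t_0=0$ and $b=0$. Fix $\sigma>0$ with $[-\sigma,\sigma]\subset J$. For large $n$, fixed neighborhoods of $\pm\sigma$ consist of free times for $y^n$. By (W2), there is $\nu_n$ such that $\|\dot y^n\|\ge\nu_n$ a.e.\ on $J$, with equality near $\pm\sigma$. By \eqref{eq virial}, $\nu_n\to\|a\|$. Since $\rho_n=\|y^n\|$ is convex,
\[
 |\rho_n'|\le\nu_n\quad\text{a.e.\ on }(-\sigma,\sigma).
\]
If $y^n$ vanishes somewhere in $(-\sigma,\sigma)$, then its speed is constant there by Lemma~\ref{lem radial}.

Suppose that the speed is not constant on $(-\sigma,\sigma)$ for infinitely many $n$, and pass to these indices. Then $y^n$ does not vanish on this interval. There is also a time $t_n\in(-\sigma,\sigma)$ such that $\|\dot y^n\|$ is not a.e.\ constant on any neighborhood of $t_n$. By Case~1 we must have $t_n\to0$, and hence $\lambda_n:=\rho_n(t_n)\to0$. Consider
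\[
 z^n(s)=\lambda_n^{-1}y^n(t_n+\lambda_ns),\qquad |t_n+\lambda_ns|<\sigma .
\]
These curves satisfy the hypotheses of Lemma~\ref{lem straight} with $e=a/\|a\|$ and $\nu=\|a\|$. A subsequence therefore converges to $as+b'$ with $\|b'\|=1$. By Case~1, $\|\dot z^n\|$ is a.e.\ constant near $s=0$ for large $n$. This contradicts the choice of $t_n$.
\end{proof}

\noindent
\textbf{Step 3: the global statement.}

\begin{prop}\label{prop elastic}
Let $a\in S$ satisfy $a_i\ne a_j$ for every attracting pair. There exists $\eta(a)>0$ with the following property. Let $y$ be a nowhere vanishing weak motion on $\R$ such that
\[
 \|\dot y\|\ge1\ \text{a.e.},\qquad \lim_{t\to\pm\infty}\frac{y(t)}t=v^\pm\in S,\qquad \|v^\pm-a\|\le\eta(a).
\]
Then $\|\dot y\|=1$ a.e.
\end{prop}

\begin{proof}
If the speed is constant, then it equals $1$ by \eqref{eq virial} and $\|v^+\|=1$. So if the proposition fails, there are such motions $y^n$ with $v_n^\pm\to a$ and nonconstant speed. After translating and rescaling, we may assume that $\|y^n(0)\|=1$ and that $\|\dot y^n\|$ is not a.e.\ constant on any neighborhood of $0$.

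The convex function $\rho_n=\|y^n\|$ satisfies $\rho_n(t)/|t|\to1$ as $t\to\pm\infty$, so $|\rho_n'|\le1$. By Lemma~\ref{lem straight}, a subsequence converges to an affine curve with velocity $a$. This contradicts Lemma~\ref{lem stable} at $t_0=0$.
\end{proof}

\subsection{Convergence to billiard trajectories}\

\begin{proof}[Proof of Theorem~\ref{thm billiard}]
By Lemmas~\ref{lem growth} and~\ref{lem compact}, a subsequence of $x^n(r_ns)/r_n$ converges to a weak motion $y$ with $\|y\|\ge1$ and $\|\dot y\|\ge1$. Proposition~\ref{prop uniform} gives $y(s)/s\to v^\pm$ as $s\to\pm\infty$.

We first prove that $\|\dot y\|=1$ a.e. In case (i) all times are free, so this is part of Lemma~\ref{lem compact}. In case (iii) it is Proposition~\ref{prop elastic}.

In case (ii) it suffices to show that $Z=\{s\mid y_i(s)=y_j(s)\}$ is discrete for each pair $A=\{i,j\}$. Since $N=3$ and $y\ne0$, the pair is isolated near each point of $Z$. There $\|y^A\|$ is convex, so $Z$ is locally a point or an interval.

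Suppose that $Z$ has a component of positive length. Its left endpoint $s_0$ is finite because $v^-\notin\Delta$. The times just before $s_0$ are free for $A$, while $\dot y^A=0$ just after $s_0$. By (W2), $\kappa=0$ near $s_0$. Then $y^A$ is constant, and hence zero, just before $s_0$. This is a contradiction.

It remains to show that a weak motion of unit speed with these asymptotics is a billiard trajectory. Fix $s_0\in\R$, and let $\Pa$ be the partition into the clusters of $y(s_0)$. Near $s_0$, the curve $\pi_\Pa y$ is affine. Thus $z=y-\pi_\Pa y$ has constant speed, satisfies \eqref{eq virial} and vanishes at $s_0$. By Lemma~\ref{lem radial}, $z$ is affine on each side of $s_0$. The breaks of $y$ are therefore discrete, and the velocity jump at $s_0$ is orthogonal to the range $L(y(s_0))$ of $\pi_\Pa$.

Finally, let $\Pa$ be the partition into the clusters of $v^+$. Its blocks are isolated for large $s$, so $\pi_\Pa y$ is eventually affine, with velocity $v^+$. Since $\|v^+\|=\|\dot y\|=1$, we get $\dot y=v^+$ for large $s$. In the same way, $\dot y=v^-$ for large negative $s$. Hence there are only finitely many breaks.
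\end{proof}

\section{Forbidden velocities}\label{sec forbidden}

\subsection{The repelling pair}\

Two repelling particles can leave with nearly equal velocities only if the orbit has a large radius.

\begin{lem}\label{lem repelling}
Assume $c_{12}<0$. If $x^n$ are scattering orbits with $v_n^+\to a\in\Sigma$, then $r_n\to\infty$.
\end{lem}

\begin{proof}
Suppose that $r_n$ is bounded along a subsequence, and let $\epsilon>0$ be small. By Proposition~\ref{prop uniform}, there is $T$ such that $\|x^n(t)-ta\|\le\epsilon t$ for all $t\ge T$ and all large $n$.

Put $u_n=|x_1^n-x_2^n|$ and $k=-c_{12}(m_1^{-1}+m_2^{-1})>0$. For $t\ge T$ we have $u_n\le C\epsilon t$, while every other mutual distance is at least $ct$. Here $c$ and $C$ do not depend on $\epsilon$. If $\epsilon$ is small enough, \eqref{eq system} gives
\[
 u_n''\ge k\,u_n^{-1-p}-Ct^{-1-p}\ge\frac k2\,u_n^{-1-p},\qquad t\ge T .
\]
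Fix such an $\epsilon$. Then $u_n$ is convex on $[T,\infty)$, so there
\[
 u_n'\le\delta_n:=|(v_n^+)_1-(v_n^+)_2|\to0 .
\]

Choose $R$ with $u_n(T)\le R-1$ for all large $n$. For any fixed $H>0$, we then have $u_n\le R$ on $[T,T+H]$ when $n$ is large. Taylor's formula at $T+H$ yields
\[
 R\ge u_n(T)\ge-H\delta_n+\frac k4R^{-1-p}H^2 .
\]
Letting $n\to\infty$ and then $H\to\infty$, we reach a contradiction.
\end{proof}

\subsection{Velocities joined by billiard trajectories}\

If a billiard trajectory has break points $y_1,\dots,y_k\in\X$, its \emph{itinerary} is $(L_1,\dots,L_k)$, where $L_j=L(y_j)$. Each $L_j$ is a proper nonzero subspace of $\X$, and there are countably many itineraries. In the rest of the paper, the index $j$ counts breaks.

The next lemma is a dual form of the convexity of the length functional for a fixed itinerary, which is used in \cite{BFK,FKM17}.

\begin{lem}\label{lem convex}
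Fix $w\in S$ and an itinerary $(L_1,\dots,L_k)$ with $k\ge1$. Let $P$ be the orthogonal projection onto $L_1$. There is a compact convex set $K\subset L_1$ with the following property. If a billiard trajectory with this itinerary joins $v$ to $w$ and has first break point $y_1$, then
\begin{equation}\label{eq support}
 Pv\in K,\qquad \ip{y_1}{u-Pv}\ge0\quad\text{for all }u\in K .
\end{equation}
Consequently, the set $B(w)$ of all $v\in S$ that are joined to $w$ by some billiard trajectory is null.
\end{lem}

\begin{proof}
Consider the tuples $(u^1,\dots,u^k)\in\X^k$ such that
\[
 \|u^j\|\le1\quad(1\le j\le k),\qquad u^{j+1}-u^j\perp L_{j+1}\quad(1\le j<k),\qquad u^k=w .
\]
They form a compact convex set. Let $K$ be its image under $(u^1,\dots,u^k)\mapsto Pu^1$.

Take a billiard trajectory as in the statement, and let $w^j$ be its velocity after the $j$th break. The tuple $(w^1,\dots,w^k)$ satisfies the above conditions, so $Pv=Pw^1\in K$. Moreover, $y_{j+1}=y_j+\tau_jw^j$ with $\tau_j>0$.

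For any tuple as above, put $\xi^j=u^j-w^j$. Then $\ip{w^j}{\xi^j}\le0$, because $\|u^j\|\le1=\|w^j\|$. Since $y_{j+1}\in L_{j+1}$ and $\xi^{j+1}-\xi^j\perp L_{j+1}$,
\[
 \ip{y_{j+1}}{\xi^{j+1}}=\ip{y_{j+1}}{\xi^j}=\ip{y_j}{\xi^j}+\tau_j\ip{w^j}{\xi^j}\le\ip{y_j}{\xi^j}.
\]
As $\xi^k=0$, we obtain $\ip{y_1}{\xi^1}\ge0$. This is \eqref{eq support}.

Since $y_1\in L_1\setminus\{0\}$, the point $Pv$ lies on the boundary of $K$ in $L_1$. The boundary of a convex set is Lebesgue null. Because $L_1\ne\X$, the image under $P$ of the surface measure of $S$ is absolutely continuous on $L_1$. Hence each itinerary contributes a null set to $B(w)$. Trajectories without breaks contribute only the point $w$.
\end{proof}

\subsection{Failure of density}\

\begin{proof}[Proof of Theorem~\ref{thm general}]
The only pair that coincides in $a$ is repelling, so we may take $\eta=\eta(a)$ from Theorem~\ref{thm billiard}(iii).

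Suppose that $\|v-a\|\le\eta$ and $(v,a)\in\overline\Sc$. Choose scattering orbits with $v_n^-\to v$ and $v_n^+\to a$. By Lemma~\ref{lem repelling}, their radii tend to infinity. Theorem~\ref{thm billiard} then gives $v\in B(a)$, and this set is null by Lemma~\ref{lem convex}.

In particular, there are points $v\in S^*$ arbitrarily close to $a$ with $(v,a)\notin\overline\Sc$. For such a point, choose small open neighborhoods $V^-\subset S^*$ of $v$ and $W\subset S$ of $a$ with $(V^-\times W)\cap\Sc=\varnothing$. The sets $V^-$ and $V^+=W\setminus\Delta$ have the required property.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor coulomb}]
For $N=2$, Rutherford's formula and rotational symmetry give $\Sc(v)\supset S\setminus\{\pm v\}$. For $N\ge3$, label the charges so that $q_1q_2>0$. By Theorem~\ref{thm general}, the image of every beam in $V^-$ misses $V^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm like}]
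By Lemma~\ref{lem repelling} and Theorem~\ref{thm billiard}(i), the compact set $\{v\mid(v,a)\in\overline\Sc\}$ is contained in the null set $B(a)$. It contains every beam with a dense image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm three}]
Write $\X=E\otimes\R^d$, where $E=\{\xi\in\R^3\mid\sum m_i\xi_i=0\}$ carries the mass metric. Let $m=m_1+m_2+m_3$. For $i=1,2,3$, let $\ell_i\in E$ be the unit vector in the direction of $(\delta_{il}-m_i/m)_{l=1}^3$. Then $\ell_i\otimes\R^d$ is the collision subspace of the two bodies other than $i$.

A direct computation gives two facts. First, $\ip{\ell_i}{\ell_l}\ne0$ for all $i,l$. Second, the projection of $v$ onto $\ell_i\otimes\R^d$ is a positive multiple of $\ell_i\otimes v_i$. We also have $\Sigma=\{\ell_3\otimes e\mid e\in\mathbb S^{d-1}\}$.

If $(v,\ell_3\otimes e)\in\overline\Sc$, then a billiard trajectory joins $v$ to $\ell_3\otimes e$, by Lemma~\ref{lem repelling} and Theorem~\ref{thm billiard}(ii). It has at least one break, since $v\notin\Delta$. Fix an itinerary $L_j=\ell_{i_j}\otimes\R^d$, $1\le j\le k$. Let $D\subset\mathbb S^{d-1}$ be the set of directions $e$ reached from $v$ with this itinerary. It suffices to show that $D$ is null.

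Let $e\in D$ be a point of outer density one of $D$. Write the break points of a corresponding trajectory as $y_j=\ell_{i_j}\otimes b_j$, with $b_j\ne0$. We apply \eqref{eq support} to the time-reversed trajectories, which all have final velocity $-v$. This gives
\[
 \ip{\ell_{i_k}}{\ell_3}\;b_k\cdot(e-e')\ge0\qquad\text{for all }e'\in D .
\]
If $b_k$ were not parallel to $e$, then $D$ would lie in a spherical cap with $e$ on its boundary. The density at $e$ would then be at most $1/2$. Hence $b_k$ is parallel to $e$.

The angular momentum of a position $\ell\otimes b$ and a velocity $\ell'\otimes b'$ is $\ip\ell{\ell'}\,b\wedge b'$, and it extends bilinearly. It is constant along the trajectory, because the velocity jump at $y_j$ is orthogonal to $L_j$. On the outgoing ray it equals $\ip{\ell_{i_k}}{\ell_3}\,b_k\wedge e=0$.

Between $y_j$ and $y_{j+1}$, the angular momentum is a nonzero multiple of $b_j\wedge b_{j+1}$. Thus every $b_j$ is parallel to $e$. On the incoming ray it is a nonzero multiple of $b_1\wedge v_{i_1}$. Since $v_{i_1}\ne0$, we conclude that $e=\pm v_{i_1}/|v_{i_1}|$.

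So $D$ contains at most two points of outer density one. By the Lebesgue density theorem, $D$ is null.
\end{proof}

\end{document}
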